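\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Fcal{\mathcal{F}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rank}{rank}

\title[Regular directed embeddings]{Regular embeddings directed by cones on rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine curve, directed immersion, regular embedding, rationally connected variety, Runge approximation, null curve}
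\subjclass[2020]{Primary 32E30. Secondary 14M22, 30F99, 32H02, 32Q56, 53C42}

\begin{document}

\begin{abstract}
Let $A\subset\C^n\setminus\{0\}$, $n\ge 3$, be the punctured cone on a projective variety $Y$ that spans $\P^{n-1}$. We prove that Runge approximation with jet interpolation holds for proper regular embeddings of smooth affine curves into $\C^n$, directed by $A$, if and only if $Y$ is rationally connected. Alarc\'on and L\'arusson obtained approximation by immersions when $A$ is smooth and algebraically elliptic, subject to a homotopy condition. We show that their condition always holds and answer their question on embeddings. For an arbitrary cone, we prove that all smooth affine curves admit proper regular directed embeddings exactly when $Y$ contains a rational curve that is not a line.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\noindent
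Let $Y$ be a nonempty closed algebraic subset of $\P^{n-1}$, $n\ge3$, and let $A\subset\C^n_*=\C^n\setminus\{0\}$ be the punctured cone on $Y$. A holomorphic immersion $u$ of a Riemann surface $M$ into $\C^n$ is {\em directed by} $A$, or is an {\em $A$-immersion}, if its Gauss map $[du]:M\to\P^{n-1}$ has image in $Y$. Equivalently, $du$ is a section of the subbundle $\mathcal A\subset(T^*M)^{\oplus n}$ with fibre $A$. For smooth Oka cones, Alarc\'on and Forstneri\v c \cite{AF} proved Runge approximation by holomorphic $A$-immersions and injective $A$-immersions. Interpolation was obtained by Alarc\'on and Castro-Infantes \cite{AC}, and a Mittag-Leffler theorem by Alarc\'on and Vrhovnik \cite{AV}.

We are concerned with the algebraic problem. From now on, $M$ is a connected smooth affine curve, and maps and forms on $M$ are called {\em regular} if they are algebraic. Approximation by regular immersions directed by the null quadric $z_1^2+\cdots+z_n^2=0$ was established by Alarc\'on and L\'opez \cite{ALo}. Alarc\'on and L\'arusson \cite[Theorem 1.1]{AL} treated all smooth algebraically elliptic cones that span $\C^n$. They showed that a holomorphic $A$-immersion $u$ near a holomorphically convex compact set $K\subset M$ is a limit of proper regular $A$-immersions, with interpolation of finitely many values, precisely when $du$ is homotopic near $K$ to a regular section of $\mathcal A$ on $M$. They left open whether this condition can fail, and even whether $\mathcal A$ always has a regular section. They also asked whether proper regular $A$-embeddings exist \cite[Question 1.9]{AL}, noting that this was unknown for the null quadrics.

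Our first main result settles these questions and identifies the cones for which the Runge theorem with jet interpolation holds. We allow $Y$ to be singular. An irreducible $Y$ is called rationally connected if a resolution of it is. We call a holomorphic section $s$ of $\mathcal A$ on an open set $U$ {\em ordinary} if $[s]$ maps no component of $U$ into the singular locus of $Y$, and we call an $A$-immersion $u$ ordinary if $du$ is. For smooth $Y$, this is no restriction.

\begin{theorem}\label{t:main}
Let $A\subset\C^n_*$, $n\ge3$, be the punctured cone on an irreducible variety $Y\subset\P^{n-1}$ that lies in no hyperplane. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $Y$ is rationally connected.
\item Let $M$ be any smooth affine curve, $K\subset M$ a nonempty holomorphically convex compact set, $\Lambda\subset K$ a finite set, and $u$ an ordinary holomorphic $A$-immersion on a neighbourhood of $K$. Then $u$ is the uniform limit, on a neighbourhood of $K$, of proper regular $A$-immersions $M\to\C^n$ that agree with $u$ to any given finite order on $\Lambda$. If $u$ is injective on $\Lambda$, they can be chosen to be embeddings.
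\item There are a smooth affine curve $M$ and points $p,q\in M$ such that any two smooth points of $Y$ are the values at $p$ and $q$ of the Gauss map of a regular $A$-immersion $M\to\C^n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:intro}
(a) If $A$ is algebraically elliptic, then $Y$ is unirational, hence rationally connected. So for $n\geq 3$, the four equivalent conditions of \cite[Theorem 1.1]{AL} always hold, and \cite[Question 1.9]{AL} has an affirmative answer. For $n=2$, the only cone to consider is $\C^2_*$, for which the statement about immersions is \cite[Proposition 2.1]{AL}. The statement about embeddings fails for $n=2$. Indeed, a smooth plane curve $F(x,y)=0$ carries the nowhere-vanishing regular form $dx/F_y$, and $M$ need not have such a form.

(b) To approximate the Gauss map, we use the recent theorem of Du, Guo, and Xie \cite{DGX} that rationally connected projective manifolds are algebraically Oka-1 (Theorem \ref{t:DGX} below). It was preceded by work of Benoist and Wittenberg \cite{BW} and of Forstneri\v c and L\'arusson \cite{FL}. The preprint \cite{DGX} is used only for (i) $\Rightarrow$ (ii), and it is not needed for the cones of \cite{AL}. Namely, a dominating algebraic spray on $A$ induces Zariski-local dominating sprays on $Y$, so $Y$ is algebraically elliptic \cite{KZ}, and \cite[Corollary 1.8]{FL} can be used instead.

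(c) The word ``ordinary'' cannot be omitted. Take the rational surface $Y=\{z_1z_2^2=z_3^2z_4\}\subset\P^3$ and $u(\zeta)=(\zeta,0,0,\zeta^2/2)$ on a coordinate disc in $M$. If an $A$-immersion $v:M\to\C^4$ is close to $u$ on the disc, then $v_4'$ has a simple zero at which $v_1'\neq0$. The parity of vanishing orders forces $v_2'=v_3'=0$ identically. So $v(M)$ lies in a plane, and by (a), $v$ cannot in general be a proper regular embedding.

(d) The necessity of rational connectedness comes from interpolation of tangent directions. We do not claim that uniform approximation alone implies it.
\end{remark}

Following \cite[Definition 1.3]{AL}, we call $A$ {\em good} if $\mathcal A$ has a regular section on every smooth affine curve, and {\em very good} if, on every such curve, each homotopy class of continuous sections contains a regular one. By \cite[Proposition 1.5]{AL}, the cones considered there are good if $Y$ contains a line or a conic. Our second main result solves the existence problem with no assumption on the cone.

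\begin{theorem}\label{t:existence}
Let $A\subset\C^n_*$, $n\geq 3$, be the punctured cone on a nonempty closed algebraic subset $Y$ of $\P^{n-1}$.
\begin{enumerate}[{\rm (a)}]
\item $A$ is good if and only if $Y$ contains a rational curve. In that case, every smooth affine curve has a proper regular $A$-immersion into $\C^n$.
\item Every smooth affine curve has a proper regular $A$-embedding into $\C^n$ if and only if $Y$ contains a rational curve that is not a line.
\end{enumerate}
\end{theorem}

We can also prescribe the homotopy class and the periods.

\begin{theorem}\label{t:very-good}
Let $Y\subset\P^{n-1}$, $n\ge3$, be smooth, rationally connected, and contained in no hyperplane. Then $A$ is very good. More precisely, on a smooth affine curve $M$, every homotopy class of continuous sections of $\mathcal A$ contains the differential of a proper regular $A$-embedding. It also contains a regular section that represents any given class in $H^1(M,\C^n)$ and has a pole at each end.
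\end{theorem}

As pointed out in \cite{AL}, the transversality method of \cite[Section 6]{AF} removes double points only from a compact part of $M$. In Section \ref{sec:periods}, we find a finite-dimensional space of regular sections on which transversality holds for all pairs of points of $M$ at once. For this we view periods as homogeneous polynomials and show that their critical loci have uniformly large codimension. This codimension is the invariant introduced by Birch \cite{Birch} in the circle method; see \cite{BS} for an application of that method to spaces of curves. Theorems \ref{t:existence} and \ref{t:very-good} are deduced in Section \ref{sec:cones}.

In Section \ref{sec:sections}, we fix an algebraic Gauss map and control the periods by a scalar multiplier, as was done in the holomorphic category by Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL}. A regular multiplier has zeros, so we first obtain an injective curve with cusps. We remove the cusps by the comb smoothing technique of Koll\'ar, Miyaoka, and Mori \cite{KMM}, choosing the teeth so that no double points appear. Theorem \ref{t:main} is proved in Section \ref{sec:proofs}.

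\section{Periods of homogeneous maps}\label{sec:periods}

\noindent
We write $X$ for the smooth compactification of $M$, $\gamma$ for its genus, $\omega_X$ for its canonical bundle, and $S=X\setminus M$ for the reduced divisor of ends. Forms are $\C^n$-valued $(1,0)$-forms unless we say that they are scalar, and $n\ge 3$. If $R$ is an effective divisor, $e|_R$ denotes the restriction of $e$ to the subscheme $R$, that is, a finite collection of jets. For a nonempty finite set $B\subset M$, integration of a holomorphic form $t$ on $M$ defines its {\em periods}
\[
\Pscr_B(t)\in H^1(M,B;\C^n)=\operatorname{Hom}\big(H_1(M,B;\Z),\C^n\big).
\]

\begin{definition}
A {\em Runge domain} is a nonempty, smoothly bounded, holomorphically convex compact domain $K\subset M$, possibly disconnected. An {\em interpolation datum} $(K,R,\Fcal)$ consists of a Runge domain $K$, an effective divisor $R$ whose support $\Lambda$ lies in $\mathring K$ and meets every component of $K$, and a class $\Fcal\in H^1(M,\Lambda;\C^n)$. A holomorphic form $s$ near $K$ is {\em compatible} with the datum if $\int_Cs=\Fcal(C)$ for all $C\in H_1(K,\Lambda;\Z)$. The datum is {\em separating} if there is an injection $\mu:\Lambda\to\C^n$ such that $\Fcal(C)=\mu(q)-\mu(p)$ for every path $C$ in $M$ from $p\in\Lambda$ to $q\in\Lambda$.
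\end{definition}

We use two standard facts about surfaces. First, $M$ deformation-retracts onto a finite graph with smooth edges and any given nonempty finite vertex set $B$. We call it a {\em spine} of $(M,B)$. Its edges form a basis of $H_1(M,B;\Z)$. Likewise, $(K,\Lambda)$ has a spine. Second, $M$ deformation-retracts onto the union of a given Runge domain $K$ and finitely many disjoint smooth arcs attached to $K$ at their endpoints. All these retracts are holomorphically convex in $M$.

By {\em Mergelyan's theorem} we mean the following. If $E$ is an algebraic vector bundle on $M$ and $\Gamma\subset M$ is compact and holomorphically convex, then every continuous section of $E$ on $\Gamma$, holomorphic on $\mathring\Gamma$, is a uniform limit of regular sections on $M$. For functions, see \cite{Bishop} and \cite[Theorem 10]{Royden}; in general, $E$ is a direct summand of a trivial bundle. Applying the theorem to $E(-R)$, we can preserve jets at interior points of $\Gamma$, and we can impose vanishing jets at points near which the given section is zero.

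\subsection{Prescribing the periods}
Let $E$ be a holomorphic vector bundle on an open set $U\subset M$. A {\em homogeneous map of degree} $d\geq 1$ is a fibre-preserving holomorphic map $\Phi:E\to(T^*U)^{\oplus n}$ which is a homogeneous polynomial of degree $d$ on each fibre. We call $\Phi$ {\em full} if, for every nonzero $\lambda\in(\C^n)^*$, the map $\lambda\circ\Phi$ does not vanish identically over any component of $U$. Fullness of a holomorphic form is defined in the same way.

\begin{lemma}\label{lem:bumps}
Let $\Phi$ be full and $I\subset U$ be a smooth arc. There are continuous sections $w_1,\ldots,w_n$ of $E$ on $I$, with mutually disjoint supports avoiding the endpoints, such that the vectors $\int_I\Phi(w_i)$ form a basis of $\C^n$. Consequently,
\[
\int_I\Phi\Big(\sum x_iw_i\Big)=\sum x_i^d\int_I\Phi(w_i)
\]
takes every value in $\C^n$ as $x$ ranges over $\C^n$, and vanishes only for $x=0$.
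\end{lemma}

\begin{proof}
Take $n$ disjoint subarcs of $I$. Having chosen $w_1,\ldots,w_{i-1}$, take $\lambda\ne0$ annihilating their integrals. The map $\lambda\circ\Phi$ vanishes identically only on a discrete set of fibres. So there is a local section $w$ with $\lambda(\Phi(w))\ne0$ at an interior point of the $i$-th subarc. Let $w_i$ be the product of $w$ and a nonnegative bump function with sufficiently small support about that point. Then $\lambda(\int_I\Phi(w_i))\neq0$.
\end{proof}

In the next three results, $E$ is an algebraic vector bundle on $M$ and $\Phi$ is a full regular homogeneous map of degree $d\ge2$.

\begin{lemma}\label{lem:periods}
Let $(K,R,\Fcal)$ be an interpolation datum and $e_0$ be a holomorphic section of $E$ near $K$ such that $\Phi(e_0)$ is compatible. Then $e_0$ is a uniform limit on $K$ of regular sections $e$ with $e|_R=e_0|_R$ and $\Pscr_\Lambda(\Phi(e))=\Fcal$.
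\end{lemma}

\begin{proof}
Attach arcs to $K$ to obtain a deformation retract $K'$ of $M$. Extend $e_0|_K$ continuously to $K'$ so that it vanishes on a subarc of each arc. The difference between $\Fcal$ and the periods of $\Phi(e_0)$, computed in $K'$, factors through
\[
H_1(K',\Lambda;\Z)/H_1(K,\Lambda;\Z)=H_1(K',K;\Z),
\]
which is freely generated by the arcs. By Lemma \ref{lem:bumps}, we can change $e_0$ on the subarcs so that the difference is zero. Mergelyan's theorem gives regular sections $e_j\to e_0$ on $K'$ with $e_j|_R=e_0|_R$.

Let $m=\dim H^1(M,\Lambda;\C^n)$; we may assume that $m>0$. Apply Lemma \ref{lem:bumps} to each edge of a spine of $(M,\Lambda)$, extend the resulting $m$ sections by zero to the spine, and approximate them by regular sections $w_1,\ldots,w_m$ vanishing on $R$. For close approximation, the homogeneous map $x\mapsto\Pscr_\Lambda(\Phi(\sum x_iw_i))$ still vanishes only at $0$. It is the part of top degree of each of the polynomial maps
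\[
G_j(x)=\Pscr_\Lambda\Big(\Phi\Big(e_j+\sum x_iw_i\Big)\Big)-\Fcal,\qquad x\in\C^m,\quad j\ge0,
\]
where periods are again computed in $K'$. Hence $G_0:\C^m\to\C^m$ is proper, and its zero at the origin is isolated. Since $G_j\to G_0$ locally uniformly, Rouch\'e's theorem gives zeros $x^{(j)}\to0$ of $G_j$. The sections $e_j+\sum x_i^{(j)}w_i$ are as required.
\end{proof}

\subsection{Uniform transversality}
Extend $E$ to a vector bundle $\overline E$ on $X$ and set $W_k=H^0(X,\overline E(kS))$. These finite-dimensional spaces increase with $k$ and exhaust the regular sections of $E$. The point of the next lemma is that neither $k$ nor $\Sigma$ depends on $B$.

\begin{lemma}\label{lem:uniform}
Let $l,a,c$ be positive integers. For all large $k$, there is a closed algebraic set $\Sigma\subset W_k$ of codimension greater than $c$ with the following property. For every nonempty set $B\subset M$ of at most $l$ points and every effective divisor $J$ on $X$ of degree at most $a$, the map
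\begin{equation}\label{eq:submersion}
W_k\to H^1(M,B;\C^n)\times H^0\big(J,\overline E(kS)|_J\big),\qquad e\mapsto\big(\Pscr_B(\Phi(e)),\,e|_J\big),
\end{equation}
is a submersion at every point of $W_k\setminus\Sigma$.
\end{lemma}

\begin{proof}
It suffices to consider sets $B=\{q_1,\ldots,q_l\}$ of exactly $l$ points and divisors $J$ of degree $a$. By the algebraic de Rham theorem, there are scalar regular forms $\alpha_j$ representing a basis of $H^1(M,\C)$, and every regular form can be written $df+\sum a_j\alpha_j$ with $f:M\to\C^n$ regular and $a_j\in\C^n$. The linear functionals on $H^1(M,B;\C^n)$, composed with $\Pscr_B$, are uniquely expressed as
\[
df+\sum a_j\alpha_j\mapsto\sum\lambda_i(f(q_i))+\sum\mu_j(a_j),\qquad \lambda_i,\mu_j\in(\C^n)^*,\quad\sum\lambda_i=0.
\]
So the pairs consisting of an ordered set $B$ and a nonzero functional form an algebraic variety $\mathcal T$. For $\tau\in\mathcal T$, let $F_\tau(e)$ be the value of the functional on $\Phi(e)$. This is a regular function on $\mathcal T\times W_k$, homogeneous of degree $d$ in $e$.

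For a finite-dimensional space $W$ of regular sections, let $\beta(\tau,W)$ be the codimension in $W$ of the cone of critical points of $F_\tau|_W$. If $W'\subset W$, the intersection of this cone with $W'$ consists of critical points of $F_\tau|_{W'}$. Every component of the cone contains $0$, so
\begin{equation}\label{eq:monotone}
\beta(\tau,W')\le\beta(\tau,W).
\end{equation}

Fix an integer $\kappa\geq 1$. We claim that for each $\tau$ there is $W$ with $\beta(\tau,W)=\kappa$. In terms of the edges $C_i$ of a spine of $(M,B)$, we have $F_\tau(e)=\sum\int_{C_i}\lambda_i'(\Phi(e))$, with $\lambda_1'\neq0$, say. Apply Lemma \ref{lem:bumps} to $\kappa$ disjoint subarcs of $C_1$ and rescale. We obtain continuous sections $w_1,\ldots,w_\kappa$ on the spine with
\[
F_\tau\Big(\sum x_iw_i\Big)=x_1^d+\cdots+x_\kappa^d.
\]
This polynomial has no critical point other than $0$, and that remains true when the $w_i$ are replaced by close regular approximations. The approximations are then linearly independent, and their span $W$ proves the claim.

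The sets $\mathcal T_k=\{\tau:\beta(\tau,W_k)<\kappa\}$ are Zariski closed, by semicontinuity of fibre dimension applied to the projectivised critical cones. They decrease by \eqref{eq:monotone}, and their intersection is empty by the claim. Since $\mathcal T$ is Noetherian, $\mathcal T_k$ is empty for large $k$.

For large $k$, we also have $H^1(X,\overline E(kS-J))=0$ for all $J\in\operatorname{Sym}^aX$. Then $e\mapsto e|_J$ is surjective, and its kernels $W_{k,J}$ form a vector bundle on $\operatorname{Sym}^aX$. The map \eqref{eq:submersion} fails to be a submersion at $e$ if and only if, for some $\tau$ over $B$, the point $e$ lies in the cone
\[
\Sigma_{\tau,J}=\{e\in W_k: dF_\tau(e)\text{ vanishes on }W_{k,J}\}.
\]
The critical cone of $F_\tau|_{W_k}$ is cut out of $\Sigma_{\tau,J}$ by $a\rank E$ homogeneous equations. Hence $\Sigma_{\tau,J}$ has codimension at least $\kappa-a\rank E$. These cones form an algebraic family over $\mathcal T\times\operatorname{Sym}^aX$. So the Zariski closure $\Sigma$ of their union has codimension at least $\kappa-a\rank E-\dim\mathcal T-a$. This exceeds $c$ if $\kappa$ was chosen large enough.
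\end{proof}

\begin{proposition}\label{p:general}
Let $(K,R,\Fcal)$ and $e_0$ be as in Lemma \ref{lem:periods}, assume that $e_0$ has no zeros, and let $\delta>0$. The following holds for all large $k$. Given a finite set $B_0\subset M$ and a nonempty Zariski-open set $O\subset H^0(2S,\overline E(kS)|_{2S})$, there is $e\in W_k$ such that:
\begin{enumerate}[{\rm (a)}]
\item $|e-e_0|<\delta$ on $K$, $e|_R=e_0|_R$, and $\Pscr_\Lambda(\Phi(e))=\Fcal$;
\item the map $h\mapsto(\Pscr_\Lambda(\Phi(h)),h|_R)$ on $W_k$ is a submersion at $e$;
\item $e$ is transverse to the zero section over $M$, has no zeros in $B_0$, and $e|_{2S}\in O$;
\item if the datum is separating, then $\Phi(e)$ has an injective primitive $M\to\C^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:uniform} with
\[
l=|\Lambda|+2,\qquad a=\deg(R+2S),\qquad c=\dim H^1(M,\Lambda;\C^n)+\deg R\cdot\rank E.
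\]
By Lemma \ref{lem:periods}, for large $k$, the elements of $W_k$ satisfying (a) form a nonempty open subset, in the Euclidean topology, of an algebraic set defined by $c$ equations. It cannot be contained in $\Sigma$. Removing $\Sigma$ from it leaves a nonempty manifold $\mathcal Z$ on which (a) and (b) hold.

Take $B=\Lambda$ and $J=R+2S$ or $J=R+p$ in \eqref{eq:submersion}. We see that the maps $e\mapsto e|_{2S}$ and $e\mapsto e(p)$, $p\in M\setminus\Lambda$, are submersions on $\mathcal Z$. Also, $e=e_0\neq0$ on $\Lambda$. By the parametric transversality theorem, almost every $e\in\mathcal Z$ satisfies (c).

Suppose that the datum is separating, so $\Phi(e)$ is exact for $e\in\mathcal Z$. Let $p\neq q$ be points of $M$ with $q\notin\Lambda$, and let $B=\Lambda\cup\{p,q\}$. A path from $p$ to $q$ is linearly independent of $H_1(M,\Lambda;\Z)$ in $H_1(M,B;\Z)$. Therefore $e\mapsto\int_p^q\Phi(e)$ is a submersion $\mathcal Z\to\C^n$. The pairs $(p,q)$ in question form a manifold of dimension $2<n$. By parametric transversality, for almost every $e\in\mathcal Z$, none of these integrals vanishes. For distinct $p,q\in\Lambda$, the integral is $\mu(q)-\mu(p)\neq0$. This proves (d).
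\end{proof}

\subsection{Roots and ends}
The next lemma will supply homogeneous maps.

\begin{lemma}\label{lem:root}
Let $U$ be either $M$ or an open neighbourhood of a Runge domain that deformation-retracts onto the domain. Let $s$ be a nowhere-vanishing holomorphic section on $U$ of an algebraic line bundle $N$ on $M$, and let $d\ge1$. Then there are an algebraic line bundle $N'$ on $M$, an algebraic isomorphism $(N')^{\otimes d}\cong N$, and a holomorphic section $\sigma$ of $N'$ on $U$ with $\sigma^d=s$.
\end{lemma}

\begin{proof}
The group $\operatorname{Pic}M$ is a quotient of the Jacobian of $X$, so it is divisible. Choose $N_1$ with $N_1^{\otimes d}\cong N$. The $d$-th roots of $s$ in $N_1$ form a principal $\Z_d$-covering of $U$. It extends to $M$, because up to homotopy $M$ is obtained from $U$ by attaching arcs. By the Riemann existence theorem, the extension is algebraic. It is therefore the set of $d$-th roots of $1$ in the associated algebraic line bundle $N_2$, with $N_2^{\otimes d}\cong\mathcal O_M$. The identification of the two coverings over $U$ extends linearly to a holomorphic isomorphism $\sigma:N_2|_U\to N_1|_U$. As a section of $N'=N_1\otimes N_2^{-1}$, it satisfies $\sigma^d=s$.
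\end{proof}

We say that a regular form $t$ has {\em nondegenerate ends} if it has a pole of order at least $3$ at each end, and its Gauss map $[t]:X\to\P^{n-1}$ is injective on $S$ and immersive at each point of $S$. This prevents double points from arriving from infinity.

\begin{lemma}\label{lem:stable}
Let $t$ be a regular form with nondegenerate ends, polar divisor $D$, and an injective primitive on $M$. Let $t_i\to t$ in $H^0(X,\omega_X(D))^n$, where each $t_i$ is exact on $M$. Suppose that $\int_{p_i}^{q_i}t_i=0$ for points $p_i\ne q_i$ of $M$. Then, along a subsequence, $p_i$ and $q_i$ converge to the same zero of $t$ in $M$.
\end{lemma}

\begin{proof}
Choose primitives $v_i\to v$ in $H^0(X,\mathcal O_X(D-S))^n$ and assume that $p_i\to p$ and $q_i\to q$ in $X$. In a coordinate $z$ centred at an end, $t=z^{-m}(a_0+a_1z+\cdots)dz$, where $m\ge3$ and $a_0,a_1$ are linearly independent. The holomorphic maps $z^{m-1}v_i$ converge uniformly near $0$ to
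\[
z^{m-1}v=\frac{a_0}{1-m}+\frac{a_1}{2-m}z+O(z^2).
\]
Hence, for large $i$, the maps $[v_i]$ are injective on a fixed neighbourhood of this end. Moreover, if $p\in S$, then $v_i(p_i)\to\infty$ and $[v_i(p_i)]\to[t](p)$. Since $v_i(p_i)=v_i(q_i)$ and $[t]$ is injective on $S$, it would follow that $q=p$, contradicting the injectivity of $[v_i]$ near $p$. So $p\in M$, and likewise $q\in M$. Now $v(p)=v(q)$, so $p=q$. If $t(p)\neq0$, then for large $i$ the maps $v_i$ would be injective on a fixed neighbourhood of $p$.
\end{proof}

\section{Good cones and rational curves}\label{sec:cones}

\noindent
In this section we treat cones on rational curves and prove Theorems \ref{t:existence} and \ref{t:very-good}. We recall some facts about a projective manifold $Z$; see \cite[Chapters 4 and 5]{Debarre} and \cite[Chapter IV]{Kollar}. A morphism $\phi:\P^1\to Z$ is {\em very free} if $\phi^*TZ$ is ample. If $Z$ is rationally connected of positive dimension, then $Z$ is simply connected and any finite subset lies on a very free curve. In general, there is a dominant rational map $\rho:Z\dashrightarrow Q$ to a projective manifold, the {\em rational quotient}, which restricts to a smooth proper morphism with rationally connected fibres between dense open subsets. By \cite[Corollary 1.4]{GHS}, $Q$ is not uniruled, so a very general point of $Q$ lies on no rational curve. The manifold $Q$ is a point exactly when $Z$ is rationally connected.

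\subsection{Cones on rational curves}
Let $\psi:\P^1\to\P^{n-1}$ be a morphism whose image lies in no hyperplane. It is induced by a homogeneous polynomial map $\Psi:\C^2\to\C^n$ of degree $d\ge n-1\ge2$ with $\Psi^{-1}(0)=\{0\}$.

\begin{proposition}\label{p:rational}
Let $(K,R,\Fcal)$ be an interpolation datum. Let $U$ be $M$ or a neighbourhood of $K$ that deformation-retracts onto $K$, and let $\theta$ be a nowhere-vanishing scalar holomorphic form on $U$. Suppose that $s=\Psi(f)\theta$ is compatible, where $f$ is a holomorphic map from a neighbourhood of $K$ to $\C^2_*$. Then $s$ is a uniform limit on $K$ of regular forms $t$, with no zeros on $M$ and with nondegenerate ends, such that:
\begin{enumerate}[{\rm (a)}]
\item $[t]=\psi\circ g$ for a morphism $g:X\to\P^1$;
\item $t=\Psi(\tilde f)\theta$ on $U$ for a holomorphic map $\tilde f:U\to\C^2_*$;
\item $t|_R=s|_R$ and $\Pscr_\Lambda(t)=\Fcal$;
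\item if the datum is separating, then $t$ has an injective primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:root}, $\theta=\sigma^d$, where $\sigma$ is a section on $U$ of an algebraic line bundle $N$ with $N^{\otimes d}\cong T^*M$. The polynomial $\Psi$ defines a full regular homogeneous map $\Phi$ on $E=N\oplus N$, and $s=\Phi(f\sigma)$. Extend $N$, and hence $E$, to $X$. Apply Proposition \ref{p:general} to $e_0=f\sigma$. For $O$, take the set of $1$-jets of pairs $(e_1,e_2)$ along $S$ that are nonzero at each end and for which $\psi\circ[e_1:e_2]$ is injective on $S$ and immersive at each end.

The resulting section $e$ has no zeros, since it is transverse to the zero section and $E$ has rank $2$. Set $t=\Phi(e)$, $g=[e_1:e_2]$, and $\tilde f=e/\sigma$. At each end, the pole order of $t$ differs from $dk$ by a constant, so it is at least $3$ for large $k$.
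\end{proof}

The primitive in (d) is a proper regular embedding, since it has a pole at each end. Note also that if $K$ is a disc and $R$ is a single point, then every holomorphic form near $K$ is compatible with every $\Fcal\in H^1(M,\Lambda;\C^n)=H^1(M,\C^n)$, and the datum with $\Fcal=0$ is separating.

\begin{proof}[Proof of Theorem \ref{t:very-good}]
Choose $\psi:\P^1\to Y$ through $n$ points that span $\P^{n-1}$. Fix a nowhere-vanishing scalar holomorphic form $\theta_0$ on $M$. The Gauss map of a continuous section of $\mathcal A$ is nullhomotopic, as $Y$ is simply connected and $M$ is homotopy equivalent to a graph. By homotopy lifting, the section is homotopic to $\chi\Psi(1,0)\theta_0$ for some $\chi:M\to\C^*$. By the Oka principle, we may take $\chi$ to be holomorphic.

Apply Proposition \ref{p:rational} with $U=M$, $\theta=\chi\theta_0$, $f=(1,0)$, $K$ a disc, $R$ a point, and any $\Fcal$. Since $\C^2_*$ is simply connected, $\tilde f$ is nullhomotopic. Thus $t=\Psi(\tilde f)\theta$ lies in the given homotopy class. For $\Fcal=0$, it is the differential of a proper regular $A$-embedding.
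\end{proof}

\subsection{Very general curves}
The obstruction in Theorem \ref{t:existence} comes from the next lemma. The dimension count in its proof is known; compare \cite[Theorem 2.2]{Lou}.

\begin{lemma}\label{lem:general-curve}
Let $Y$ be a projective algebraic set and $\gamma>\max\{1,\dim Y\}$. There is a compact Riemann surface $X$ of genus $\gamma$ such that every morphism $X\to Y$ factors through a rationally connected projective manifold, possibly a point.
\end{lemma}

\begin{proof}
Take a smooth projective family of curves of genus $\gamma$ over a smooth irreducible variety $V$, with surjective Kodaira--Spencer maps. The morphisms from its fibres to $Y$ are parametrised by countably many varieties over $V$. Let $\mathcal H$ be an irreducible locally closed subset of one of them that dominates $V$. We will show that the morphisms in a dense open subset of $\mathcal H$ factor as required. By Noetherian induction, the morphisms that do not factor then lie over countably many proper subvarieties of $V$, which proves the lemma.

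Let $\mathcal C\to\mathcal H$ be the induced family of curves. Let $Z$ be a resolution of the closure of the image of $\mathcal C\to Y$, with rational quotient $Q$. After shrinking $\mathcal H$, we may assume that it is smooth over $V$ and that the dominant rational maps from $\mathcal C$ to $Z$ and $Q$ are morphisms, since their indeterminacy loci have codimension at least $2$. It suffices to show that the restriction $f:X\to Q$ to a general fibre is constant, for then $X$ maps into a rationally connected fibre of $Z\dashrightarrow Q$.

Suppose not, and let $\mathcal N$ be the cokernel of $df:TX\to f^*TQ$. The Kodaira--Spencer map factors through $H^0(X,\mathcal N)$, so $h^0(\mathcal N)\ge3\gamma-3$. Since $\mathcal C\to Q$ is dominant, global sections generate $\mathcal N$ at a general point. Thus $\mathcal N$ has a trivial subsheaf of rank $\dim Q-1$ whose quotient has finite length $\deg f^*TQ+2\gamma-2$. It follows that
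\[
3\gamma-3\le\dim Q-1+\deg f^*TQ+2\gamma-2,
\]
so $\deg f^*TQ\ge\gamma-\dim Q>0$. By the Miyaoka--Mori theorem \cite[Theorem 3.6]{Debarre}, this inequality implies that every point of $f(X)$ lies on a rational curve in $Q$. Hence $Q$ is uniruled, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Suppose that $Y$ contains a rational curve other than a line. The cone on it spans a linear space of dimension at least $3$. Proposition \ref{p:rational}, applied in that space with $K$ a disc, $R$ a point, and $\Fcal=0$, gives a proper regular $A$-embedding of any $M$. If $Y$ contains a line, then $A$ contains a punctured plane, and $M$ has a proper regular immersion into that plane \cite[Proposition 2.1]{AL}.

For the converses, take $X$ as in Lemma \ref{lem:general-curve} and let $M=X\setminus\{p\}$, where $p$ is not a Weierstrass point. Then $(2\gamma-2)p$ is not a canonical divisor, so $M$ has no nowhere-vanishing scalar regular form. If $Y$ contains no rational curve, every morphism $X\to Y$ is constant. A regular section of $\mathcal A$ would then be a constant vector times a nowhere-vanishing scalar form, so there is none.

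Finally, suppose that every rational curve in $Y$ is a line. Any three points of a rationally connected manifold lie on a rational curve, so the image of such a manifold in $Y$ is contained in a line. Hence the Gauss map of every regular $A$-immersion of $M$ has image in a line, and the immersion has image in an affine plane. By Remark \ref{rem:intro}(a), it is not a proper embedding.
\end{proof}

\section{Regular sections over rationally connected varieties}\label{sec:sections}

\noindent
This section is devoted to the following theorem, which contains the main implication of Theorem \ref{t:main} and allows arbitrary periods.

\begin{theorem}\label{t:sections}
Let $Y\subset\P^{n-1}$, $n\ge3$, be a rationally connected variety that lies in no hyperplane. Let $(K,R,\Fcal)$ be an interpolation datum on $M$, and let $s$ be a compatible ordinary holomorphic section of $\mathcal A$ near $K$. Then $s$ is a uniform limit on $K$ of regular sections $t$ of $\mathcal A$ on $M$, with a pole of order at least $3$ at each end, such that
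\[
t|_R=s|_R\qquad\text{and}\qquad\Pscr_\Lambda(t)=\Fcal.
\]
If the datum is separating, the sections $t$ can be chosen to have injective primitives.
\end{theorem}

Fix a projective resolution $\nu:Z\to Y$ that is an isomorphism over the smooth locus. Let $L=\nu^*\mathcal O(-1)\subset Z\times\C^n$ be the tautological line bundle. The Gauss map of an ordinary section $s$ lifts to a holomorphic map $g_0$ into $Z$, and $s$ is a nowhere-vanishing section of $g_0^*L\otimes T^*M$. We approximate $g_0$ by means of the following result.

\begin{theorem}[Du, Guo, and Xie {\cite[Theorem 1.7 and Corollary 1.8]{DGX}}]\label{t:DGX}
Let $Z$ be a rationally connected projective manifold, $X$ a compact Riemann surface, and $K'\subsetneq X$ a smoothly bounded compact domain, possibly disconnected. Every holomorphic map from a neighbourhood of $K'$ to $Z$ is a uniform limit on $K'$ of morphisms $X\to Z$ that agree with it to a given finite order at finitely many given points of $K'$.
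\end{theorem}

In \cite{DGX}, the theorem is stated for a continuous map from an affine curve that is holomorphic near the compact set. To obtain the version above, remove a point from each component of $X\setminus K'$, extend the map continuously to the resulting affine curve \cite[Lemma 3.2]{AL}, and extend the approximating morphisms across the punctures.

\subsection{The teeth}
For a morphism $\phi:\P^1\to Z$, there is a polynomial map $P_\phi:\C\to\C^n_*$ with $[P_\phi]=\nu\circ\phi$, unique up to a constant factor. Its degree is $-\deg\phi^*L$, which we call the degree of $\phi$. We write $\phi'(\infty)$ for the derivative of $\phi$ at $\infty$ with respect to $1/\zeta$, where $\zeta$ is the coordinate on $\C$.

\begin{lemma}\label{lem:teeth}
Assume that $\dim Z\ge2$. There are an integer $d\ge2$ and a dense Zariski-open set $Z^0\subset Z$, on which $\nu$ is an immersion, with the following property. For every $y\in Z^0$ and every nonzero $\xi\in T_yZ$, there is a very free $\phi:\P^1\to Z$ of degree $d$ such that $\phi(\infty)=y$, the vectors $\phi'(\infty)$ and $\xi$ are linearly independent, and $P_\phi$ has an injective primitive.
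\end{lemma}

\begin{proof}
Choose a very free $\phi_0$ such that the image of $\psi=\nu\circ\phi_0$ lies in no hyperplane. Proposition \ref{p:rational} with $M=\C$ gives a nonconstant $g:\P^1\to\P^1$ such that, for $\phi_1=\phi_0\circ g$, the form $P_{\phi_1}d\zeta$ has a nondegenerate end and an injective primitive. The curve $\phi_1$ is very free. Let $d$ be its degree, and let $\mathcal H$ be the component through $\phi_1$ of the smooth open set of very free curves in $\Mor(\P^1,Z)$.

By Chevalley's theorem, the set of $\phi\in\mathcal H$ for which $P_\phi$ has an injective primitive is constructible. Since $P_{\phi_1}$ has no zeros, Lemma \ref{lem:stable} shows that this set contains a Euclidean neighbourhood of $\phi_1$. So it contains a dense Zariski-open set $\mathcal H^0$. The morphism $\mathcal H^0\to TZ$, $\phi\mapsto\phi'(\infty)$, is smooth, because $H^1(\P^1,\phi^*TZ\otimes\mathcal O(-2))=0$. Its image $\Omega$ is therefore Zariski open. Let $Z^0$ be the set of points in the projection of $\Omega$ at which $\nu$ is an immersion. For $y\in Z^0$, the nonempty open set $\Omega\cap T_yZ$ is not contained in a line.
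\end{proof}

\subsection{The Gauss map}
Next we reduce to sections with an algebraic Gauss map whose deformations are unobstructed.

\begin{lemma}\label{lem:gauss}
In the setting of Theorem \ref{t:sections}, let $Z^0\subset Z$ be a dense Zariski-open set. Then $s$ is a uniform limit on $K$ of full compatible holomorphic forms $s'$ near $K$ with $s'|_R=s|_R$, each of which is a nowhere-vanishing section of $g^*L\otimes T^*M$ for a morphism $g:X\to Z$ such that:
\begin{enumerate}[{\rm (a)}]
\item $g(X)$ meets $Z^0$;
\item $\nu\circ g$ is injective on $S$ and immersive at each point of $S$;
\item $H^1(X,g^*TZ(-R))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make $s$ full. Let $\tilde A$ be the complement of the zero section in $L$, with its map $\pi:\tilde A\to A$. Fix a nowhere-vanishing scalar holomorphic form $\theta$ on $M$ and write $s=(\pi\circ f)\theta$, where $f:U\to\tilde A$ is holomorphic on a neighbourhood $U$ of $K$. Let $c=\dim H^1(K,\Lambda;\C^n)$ and $m=c+n$. Choose $m$ points outside $\Lambda$ in each component of $K$.

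The graph of $f$ has a Stein neighbourhood in $U\times\tilde A$ \cite{Siu}. By Cartan's Theorem B, this neighbourhood carries holomorphic vector fields, tangent to the second factor, that vanish on the subspace $R\times\tilde A$ and take prescribed values on the graph over the chosen points. Composing the flows of finitely many such fields, we get a holomorphic family $f_w$ of maps near $K$, with $w$ in a ball about $0$, such that $f_0=f$, $f_w|_R=f|_R$, and evaluation at all the chosen points is a submersion in $w$.

Since $Y$ lies in no hyperplane, the tuples in $\tilde A^m$ whose images fail to span $\C^n$ form an algebraic set of codimension at least $m-(n-1)>c$. So the parameters $w$ for which $(\pi\circ f_w)\theta$ is not full lie in an analytic set of codimension greater than $c$. Compatibility amounts to $c$ holomorphic equations in $w$, satisfied at $0$. Hence there are arbitrarily small $w$ for which $(\pi\circ f_w)\theta$ is both compatible and full near $K$. We may therefore assume that $s$ is full. Let $g_0:U\to Z$ be the lift of its Gauss map given by $f$.

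Take a Runge domain $K_1\subset U$ containing $K$ in its interior, and distinct points $y_1,\ldots,y_r\in M\setminus K_1$ with $r>h^0(\omega_X(R))$. As a set, $\Mor(X,Z)$ is a countable union of smooth locally closed subvarieties. By Sard's theorem, there is a point $(z_1,\ldots,z_r)\in(Z^0)^r$ that is a regular value of the restriction of $g\mapsto(g(y_1),\ldots,g(y_r))$ to each of them.

We claim that every morphism $g$ with $g(y_i)=z_i$ for all $i$ satisfies (c). By the choice of the $z_i$, the map $H^0(X,g^*TZ)\to\bigoplus T_{z_i}Z$ is surjective. If (c) failed, Serre duality would give a nonzero homomorphism $g^*TZ\to\omega_X(R)$. Its image would be an invertible subsheaf whose global sections surject onto the sum of its fibres at $y_1,\ldots,y_r$. This contradicts $r>h^0(\omega_X(R))$.

Apply Theorem \ref{t:DGX} to the union of $K_1$ and small discs about the points $y_i$ and the ends, prescribing the values $z_i$ at $y_i$ and $1$-jets satisfying (b) at the ends. We obtain morphisms $g_j$ satisfying (a)--(c), with $g_j\to g_0$ on $K_1$ and $g_j|_R=g_0|_R$. Since $s$ has no zeros, there is a holomorphic map $\ell:U\to(\C^n)^*$ with $\ell(s)=\theta$. For large $j$, let $s_j$ be the section of $g_j^*L\otimes T^*M$ near $K_1$ with $\ell(s_j)=\theta$. Then $s_j\to s$ and $s_j|_R=s|_R$.

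It remains to restore the periods. Apply Lemma \ref{lem:bumps} to the full map $\chi\mapsto\chi s$ of degree $1$ on the edges of a spine of $(K,\Lambda)$, and then apply Mergelyan's theorem. This gives regular functions $\chi_1,\ldots,\chi_c$, vanishing on $R$, such that the periods of the forms $\chi_is$ are a basis of $H^1(K,\Lambda;\C^n)$. The periods of $\chi_is_j$ converge to this basis. So there are linear combinations $\chi^{(j)}\to0$ of the $\chi_i$ for which $s'=(1+\chi^{(j)})s_j$ is compatible. For large $j$, this form is full and has no zeros near $K$.
\end{proof}

\subsection{Removing the cusps}

\begin{proof}[Proof of Theorem \ref{t:sections}]
If $\dim Y=1$, then $Z=\P^1$. The map $g_0$ lifts to a holomorphic map $f$ into $\C^2_*$, because holomorphic line bundles on open Riemann surfaces are trivial. Thus $s=\Psi(f)\theta$ as in Proposition \ref{p:rational} with $\psi=\nu$, and that proposition gives the theorem.

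Assume that $\dim Y\ge2$, and take $d$ and $Z^0$ from Lemma \ref{lem:teeth}. We may replace $s$ by a form given by Lemma \ref{lem:gauss}, with its morphism $g:X\to Z$. The proof has four steps.

\smallskip\noindent
{\em Step 1: A curve with cusps.}
By Lemma \ref{lem:root}, $s=e_0^d$ for a holomorphic section $e_0$ near $K$ of an algebraic line bundle $E$ with $E^{\otimes d}\cong g^*L\otimes T^*M$. The homogeneous map
\[
\Phi:E\to g^*L\otimes T^*M\subset(T^*M)^{\oplus n},\qquad\Phi(e)=e^d,
\]
is regular and full. Apply Proposition \ref{p:general}. For $B_0$, take the finite set of points of $M$ where $g\notin Z^0$ or $dg=0$. For $O$, take the set of jets that are nonzero at every end. We obtain $e\in W_k$ such that $t_0=e^d$ is as close to $s$ on $K$ as we wish, $t_0|_R=s|_R$, and $\Pscr_\Lambda(t_0)=\Fcal$. If the datum is separating, $t_0$ has an injective primitive.

The zeros $x_1^0,\ldots,x_m^0$ of $e$ are simple and lie in $M\setminus(\Lambda\cup B_0)$, and $m=\deg\overline E(kS)$. Taking $k$ large, we ensure that $m>2\gamma$ and that $t_0$ has nondegenerate ends. Let $D$ be its polar divisor. Then $h^d\in H^0(X,\omega_X(D))^n$ for every $h\in W_k$.

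\smallskip\noindent
{\em Step 2: Smoothing a comb.}
Let $V\subset M^m\times\C$ be the set of $(x,\epsilon)$ such that $x_1,\ldots,x_m$ are distinct and lie outside $\Lambda$. Blow up $X\times V$ along the $m$ disjoint submanifolds $\{(p,x,\epsilon):p=x_j,\ \epsilon=0\}$. The result is a flat projective family $\mathcal X\to V$. Its fibre is $X$ when $\epsilon\ne0$. When $\epsilon=0$, it is a comb, consisting of the handle $X$ and a rational tooth attached at each $x_j$. Fix a local coordinate $\xi$ at $x_j^0$ and put $z=\xi-\xi(x_j)$. The function $\zeta=z/\epsilon$ identifies the $j$-th tooth with $\P^1$, with the node at $\infty$.

Let $\phi_j$ be given by Lemma \ref{lem:teeth} for the point $g(x_j^0)$ and the vector $g'(x_j^0)$. Let $f_0$ be the morphism from the comb $C=\mathcal X_{(x^0,0)}$ to $Z$ that equals $g$ on the handle and $\phi_j$ on the $j$-th tooth. The exact sequence
\[
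0\to\bigoplus_j\phi_j^*TZ\otimes\mathcal O(-1)\to f_0^*TZ(-R)\to g^*TZ(-R)\to0
\]
gives $H^1(C,f_0^*TZ(-R))=0$. By \cite[Theorem II.1.7]{Kollar}, this vanishing implies that the space of morphisms from fibres of $\mathcal X$ to $Z$ that agree with $g$ on $R$ is smooth over $V$ at $f_0$.

This space has a local holomorphic section through $f_0$ over $\{\epsilon=0\}$. Indeed, keep $g$ on the handle and deform $\phi_j$ so that its value at $\infty$ is $g(x_j)$. This is possible because evaluation at $\infty$ is a submersion at a very free curve. By smoothness, the section extends to a neighbourhood of $(x^0,0)$, which we again call $V$. We thus have a holomorphic map $f:\mathcal X|_V\to Z$ whose restrictions $f_{x,\epsilon}$ to the fibres satisfy
\begin{equation}\label{eq:comb}
f_{x^0,0}=f_0,\qquad f_{x,0}|_X=g,\qquad f_{x,\epsilon}|_R=g|_R.
\end{equation}

\smallskip\noindent
{\em Step 3: Lifting to the cone and correcting the periods.}
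Choose a linear form $\lambda$ on $\C^n$ whose divisor $H$ on $Z$ avoids $g(\Lambda)$ and the points $g(x_j^0)$. After shrinking $V$, the divisor $f^*H$ contains no component of a fibre. So the push-forward $\Delta_{x,\epsilon}$ to $X$ of $f_{x,\epsilon}^*H$ is an effective divisor depending holomorphically on $(x,\epsilon)$, and
\[
\Delta_{x,0}=g^*H+d(x_1+\cdots+x_m).
\]
In particular, $\Delta_{x^0,0}$ is the divisor of the section $\lambda(t_0)$ of $\omega_X(D)$. Since $m>2\gamma-2$, no nonzero scalar holomorphic form on $X$ vanishes at all the $x_j^0$. This means that $x\mapsto\mathcal O(\Delta_{x,0})\in\operatorname{Pic}X$ is a submersion at $x^0$. Hence the equation $\mathcal O(\Delta_{x,\epsilon})\cong\omega_X(D)$ defines a submanifold of $V$ near $(x^0,0)$, on which the function $\epsilon$ is a submersion. Over this submanifold we have the $\C^*$-bundle
\[
\mathcal B=\big\{(x,\epsilon,\eta):\eta\in H^0(X,\omega_X(D))\setminus\{0\},\ \operatorname{div}\eta=\Delta_{x,\epsilon}\big\},
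\]
with base point $b_0=(x^0,0,\lambda(t_0))$.

For $b=(x,\epsilon,\eta)\in\mathcal B$, let $t_b$ be the meromorphic form on $X$ determined by
\begin{equation}\label{eq:tb}
[t_b]=\nu\circ f_{x,\epsilon}|_X,\qquad\lambda(t_b)=\eta.
\end{equation}
As a section of $(f_{x,\epsilon}|_X)^*L\otimes\omega_X(D)$, it has divisor $\Delta_{x,\epsilon}-(f_{x,\epsilon}|_X)^*H$. This is $d\sum x_j$ if $\epsilon=0$ and is zero if $\epsilon\neq0$. Thus $t_b\in H^0(X,\omega_X(D))^n$, and for $\epsilon\ne0$, the form $t_b$ is a regular section of $\mathcal A$ on $M$ with polar divisor exactly $D$. The map $b\mapsto t_b$ into this finite-dimensional space is holomorphic near $b_0$, as one sees by restricting to a disc in $M$ away from $\Delta_{x^0,0}$. Also, $t_{b_0}=t_0$.

Consider the holomorphic map $\Pi(b)=(\Pscr_\Lambda(t_b),\eta|_R)$. For $h\in W_k$ near $e$, let $x(h)$ be the tuple of zeros of $h$ near $x^0$, and set
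\[
\iota(h)=\big(x(h),0,\lambda(h^d)\big)\in\mathcal B.
\]
The map $\iota$ is holomorphic, $\iota(e)=b_0$, and $t_{\iota(h)}=h^d$. Since $\lambda(t_0)$ has no zeros on $\Lambda$, the map $h|_R\mapsto\lambda(h^d)|_R$ is locally biholomorphic at $e|_R$. By Proposition \ref{p:general}(b), $\Pi\circ\iota$ is a submersion at $e$. As $\epsilon\circ\iota=0$ and $\epsilon$ is a submersion on $\mathcal B$, the map $(\Pi,\epsilon)$ is a submersion at $b_0$.

So there is a holomorphic curve $b(\epsilon)=(x(\epsilon),\epsilon,\eta(\epsilon))$ through $b_0$ on which $\Pi$ is constant. Write $t_\epsilon=t_{b(\epsilon)}$. Then $\Pscr_\Lambda(t_\epsilon)=\Fcal$, and \eqref{eq:comb} and \eqref{eq:tb} give $t_\epsilon|_R=t_0|_R=s|_R$. Since $t_\epsilon\to t_0$ as $\epsilon\to0$, the first assertion of the theorem is proved.

\smallskip\noindent
{\em Step 4: Injectivity.}
Assume that the datum is separating. We show that $t_\epsilon$ has an injective primitive for all small $\epsilon\ne0$. Otherwise, there are nonzero $\epsilon_i\to0$ and points $p_i\neq q_i$ with $\int_{p_i}^{q_i}t_{\epsilon_i}=0$. By Lemma \ref{lem:stable}, we may assume that $p_i$ and $q_i$ converge to the same point $x_j^0$.

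In the coordinate $z=\xi-\xi(x_j(\epsilon))$, write $t_\epsilon=\tau(z,\epsilon)dz$, with $\tau$ holomorphic near $(0,0)$. Near the $j$-th tooth, the pullback of $\mathcal X$ to our curve is the blow-up of the $(z,\epsilon)$-plane at the origin. There, $\tau$ is a holomorphic section of $f^*L$ with no zeros off the tooth. Its divisor is therefore a multiple of the tooth, and the multiple is $d$, because $\tau(z,0)$ vanishes to order $d$. Hence
\[
\tau(z,\epsilon)=\sum_{a+b\ge d}\tau_{a,b}\,z^a\epsilon^b,
\]
and $P(\zeta)=\sum_{a+b=d}\tau_{a,b}\zeta^a$ is a polynomial lift of $\nu\circ\phi_j$ without zeros. So $P$ is a constant multiple of $P_{\phi_j}$. Let $v(z,\epsilon)=\int_0^z\tau(y,\epsilon)dy$. As $\epsilon\to0$,
\begin{equation}\label{eq:bubble}
\epsilon^{-d-1}v(\epsilon\zeta,\epsilon)\longrightarrow\int_0^\zeta P(y)\,dy\qquad\text{locally uniformly on }\C,
\end{equation}
and the limit is an injective immersion by the choice of $\phi_j$.

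At the node, use the coordinates $z$ and $w=\epsilon/z$. The map $\nu\circ f$ is the projectivisation of the nowhere-vanishing map
\[
z^{-d}\tau(z,zw)=\tau_{d,0}+\tau_{d+1,0}\,z+\tau_{d-1,1}\,w+\cdots.
\]
The map $\nu\circ f$ is an immersion at the node, since $g'(x_j^0)$ and $\phi_j'(\infty)$ are independent and $\nu$ is an immersion on $Z^0$. So the three displayed coefficients are linearly independent. Termwise integration gives $v(z,zw)=z^{d+1}G(z,w)$, where
\[
G(z,w)=\sum_{a+b\ge d}\frac{\tau_{a,b}}{a+1}z^{a+b-d}w^b=\frac{\tau_{d,0}}{d+1}+\frac{\tau_{d+1,0}}{d+2}\,z+\frac{\tau_{d-1,1}}{d}\,w+\cdots.
\]
Consequently, on a small bidisc about the origin, $|G|$ is bounded away from zero and $[G]$ is injective.

Let $z_i\ne z_i'$ be the coordinates of $p_i$ and $q_i$. They tend to $0$, and $v(z_i,\epsilon_i)=v(z_i',\epsilon_i)$. Pass to a subsequence so that $z_i/\epsilon_i$ and $z_i'/\epsilon_i$ converge in $\P^1$. If the first limit is finite, then $\epsilon_i^{-d-1}v(z_i,\epsilon_i)$ is bounded by \eqref{eq:bubble}. If it is infinite, then
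\[
\epsilon_i^{-d-1}v(z_i,\epsilon_i)=(z_i/\epsilon_i)^{d+1}G(z_i,\epsilon_i/z_i)\to\infty.
\]
The same holds for $z_i'$, so the limits are both finite or both infinite. The first case contradicts \eqref{eq:bubble}, since holomorphic maps converging to an injective immersion are eventually injective on each compact set. In the second case, the points $(z_i,\epsilon_i/z_i)$ and $(z_i',\epsilon_i/z_i')$ eventually lie in the bidisc and have the same image under $[G]$. Then $z_i=z_i'$, again a contradiction.
\end{proof}

\section{Regular directed embeddings}\label{sec:proofs}

\noindent
We now deduce the first main result from Theorem \ref{t:sections}.

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) $\Rightarrow$ (ii): Replace $K$ by a Runge domain that contains it in its interior and lies in the domain of $u$. Enlarge $\Lambda$ so that it meets the interior of every component of $K$. As $u$ is an immersion, we can do so while keeping $u$ injective on $\Lambda$ if it was so originally. Let $r\ge1$ be the required order of interpolation and $R=r\sum_{p\in\Lambda}p$. Define $\Fcal(C)=u(q)-u(p)$ for a path $C$ in $M$ from $p\in\Lambda$ to $q\in\Lambda$. Then $du$ is compatible with $(K,R,\Fcal)$, and the datum is separating if $u$ is injective on $\Lambda$.

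Let $t$ be an approximation of $du$ given by Theorem \ref{t:sections}. It is exact. Fix $p_0\in\Lambda$ and set
\[
v(p)=u(p_0)+\int_{p_0}^pt,\qquad p\in M.
\]
This is a regular $A$-immersion with a pole at each end, so it is proper. The periods of $t$ give $v=u$ on $\Lambda$. Since $t|_R=du|_R$, the two maps have the same $r$-jets there. Each component of $K$ meets $\Lambda$, so $v$ is close to $u$ on $K$. If $u$ is injective on $\Lambda$, then $v$ can be chosen injective, and is then an embedding.

(ii) $\Rightarrow$ (iii): Take $M=\C$, and let $K$ consist of disjoint closed discs about two points $p$ and $q$. Let $u$ be affine linear on each disc, with the prescribed direction, and interpolate its $1$-jets at $p$ and $q$.

(iii) $\Rightarrow$ (i): Let $Q$ be the rational quotient of a resolution of $Y$, and suppose that $\dim Q>0$. There is a dominant morphism $\rho:Y^0\to Q$ from a dense Zariski-open subset of the smooth locus of $Y$. Choose $y\in Y^0$ such that $\rho(y)$ lies on no rational curve. For every $y'\in Y^0$, composing a Gauss map given by (iii) with $\rho$ and extending to $X$ gives a morphism $f:X\to Q$ with $f(p)=\rho(y)$ and $f(q)=\rho(y')$. So uncountably many nonconstant morphisms $X\to Q$ take $p$ to $\rho(y)$. The space of such morphisms has countably many components, so one of them has positive dimension. Mori's bend-and-break lemma \cite[Proposition 3.1]{Debarre} says that if a nonconstant morphism from a smooth projective curve to a projective variety moves with the image of one point fixed, then a rational curve passes through that image. This contradicts the choice of $y$. Hence $Q$ is a point and $Y$ is rationally connected.
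\end{proof}

\end{document}
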